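\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\SymGrp}{\mathfrak{S}}
\newcommand{\Hecke}{\mathsf{H}_\varsigma}
\newcommand{\idpt}{\mathrm{p}_\varsigma}
\newcommand{\RSYT}{\mathrm{RSYT}^\lambda_\varsigma}
\newcommand{\CSYT}{\mathrm{CSYT}}
\newcommand{\Fill}{\mathrm{Fill}^\lambda_\varsigma}
\newcommand{\sign}{\operatorname{sgn}}
\newcommand{\Spn}{\operatorname{span}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}[1]{\left[#1\right]_{\mathrm{eval}}}
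\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fused Specht polynomials and $c=1$ BPZ equations]{An Elementary Approach to Fused Specht Polynomials and the $c=1$ BPZ Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lafay, Peltola, and Roussillon showed that two-column fused Specht polynomials realize simple modules of the fused Hecke algebra, and that the associated $c=1$ conformal blocks solve BPZ equations of arbitrary order. We give short proofs of both theorems. The BPZ equations follow from a column operation in a determinant and a logarithmic derivative of an explicit product, with no use of Virasoro modules or Teichm\"uller spaces. The proof covers all two-column shapes, rectangular or not. We also show that the conjectured extension of the first theorem to arbitrary shapes is false.
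\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The article~\cite{LPR} of Lafay, Peltola, and Roussillon has two main theorems, one algebraic and one analytic. We reprove both. The two proofs can be read independently.

The algebraic theorem concerns the \emph{fused Hecke algebra} of~\cite{CP} at $q=-1$. Its simple modules arise from the classical \emph{Specht polynomials}~\cite{Peel} by antisymmetrizing blocks of variables. Dividing by the Vandermonde determinant of each block, and then collapsing the block to a point, produces the \emph{fused Specht polynomials}. By~\cite[Thm.~2.16]{LPR}, the collapse loses no information when the Young diagram has two columns.

The analytic theorem belongs to \emph{conformal field theory} (CFT). Correlation functions of degenerate fields are expected to solve the partial differential equations of Belavin, Polyakov, and Zamolodchikov (BPZ)~\cite{BPZ}. For the first row of the Kac table, these were made explicit by Beno\^it and Saint-Aubin~\cite{BSA}. By~\cite[Thm.~3.24]{LPR}, suitably normalized fused Specht polynomials solve them at central charge $c=1$, for all conformal weights $s^2/4$ with $s$ a positive integer. Karrila, Peltola, and Schoug~\cite{KPS} have since expressed crossing probabilities of the Gaussian free field through these functions, relying on~\cite{LPR} for the equations.

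The proof of the BPZ equations in~\cite{LPR}, the only one we know of, starts from the second order equations of~\cite{PW} and merges points one at a time. Each step uses Dub\'edat's fusion theory~\cite{Dub}, which involves Virasoro actions on a determinant line bundle over an extended Teichm\"uller space. It also uses the submodule structure of Verma modules at $c=1$. We verify the equations directly instead.

\smallskip

\textbf{Short description of our results.}
Section~\ref{sec:specht} proves the algebraic theorem (Theorem~\ref{thm:A}). As in~\cite{LPR}, the idea is that extremal monomials distinguish tableaux. The simplification is that we read the leading monomial off the factorized Specht polynomial, so the combinatorial expansion~\cite[Prop.~2.26]{LPR} is not needed. A dimension count (Proposition~\ref{prop:counter}) then disproves~\cite[Conj.~2.17]{LPR}, which asserts the theorem for all shapes.

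Section~\ref{sec:blocks} states the BPZ equations (Theorem~\ref{thm:B}), and Section~\ref{sec:proof} proves them. To obtain the equation at the point $x_j$, we proceed as follows.
\begin{enumerate}
\item A column operation reduces the claim to Specht polynomials in which the whole $j$-th block lies in one column (Lemma~\ref{lem:column}).
\item The BPZ equation is the solvability condition of a recursion (Lemma~\ref{lem:recursion}).
\item An explicit product solves this recursion once it is symmetrized and the blocks are collapsed (Lemma~\ref{lem:product} and Section~\ref{subsec:conclusion}).
\end{enumerate}
There is no induction on the valences, and the second order case is not an input. The general fusion statement~\cite[Thm.~3.25]{LPR}, which is a tool in the original proof, is neither used nor reproved.

Several of the ideas have a history. The recursion in the second step is due to Bauer, Di~Francesco, Itzykson, and Zuber~\cite{BDIZ}. The first step is an elementary form of the $\mathrm{SU}(2)$ symmetry of the $c=1$ theory~\cite{FK,Seg}. The product in the third step is a Coulomb gas correlation with one auxiliary charge. That plain Coulomb gas products solve the Beno\^it--Saint-Aubin equations was proved by Kyt\"ol\"a and Peltola~\cite[Lem.~4.9]{KP} and by Zhu~\cite{Zhu}. Our contribution is to reduce the fused blocks to such products, and to do the computation in a form that survives the collapse of all blocks at once. Section~\ref{sec:proof} is self-contained, and Section~\ref{sec:specht} quotes only textbook facts on Specht modules and Schur polynomials.

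\section{Fused Specht polynomials and the fused Hecke algebra}
\label{sec:specht}

Fix positive integers $\varsigma=(s_1,\ldots,s_d)$, the \emph{valences}, with sum $n$. Split $\{1,\ldots,n\}$ into consecutive \emph{blocks} $B_1,\ldots,B_d$ with $|B_k|=s_k$. We write $a\sim b$ when $a$ and $b$ lie in the same block. The unfused variables are $y_1,\ldots,y_n$ and the fused ones are $x_1,\ldots,x_d$. The notation $\ev{f}$ means that we set $y_a=x_k$ for all $k$ and all $a\in B_k$. For a set $A$ of indices, put
\[
\Delta(y_A):=\prod_{a<b\text{ in }A}(y_b-y_a),
\qquad\text{and let}\qquad
\Delta_\varsigma:=\prod_{k=1}^d\Delta(y_{B_k}).
\]
The group $\SymGrp_n$ permutes the variables $y_a$. Let $G:=\SymGrp_{B_1}\times\cdots\times\SymGrp_{B_d}$. The antisymmetrizer and the \emph{fused Hecke algebra} are
\[
\idpt:=\frac1{|G|}\sum_{\sigma\in G}\sign(\sigma)\,\sigma,
\qquad
\Hecke:=\idpt\,\bC[\SymGrp_n]\,\idpt .
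\]

\subsection{Specht polynomials and their fusion}

Let $\lambda$ be a partition of $n$, with transpose $\bar\lambda$. The \emph{Specht polynomial} $\cP_N$ of a numbering $N$ of its diagram by $1,\ldots,n$ is the product of $y_b-y_a$ over all pairs with $a$ above $b$ in a column. These polynomials span an $\SymGrp_n$-module $P^\lambda$, isomorphic to the Specht module $V^\lambda$~\cite{Peel}.

Let $\Fill$ be the set of fillings of $\lambda$ in which each $k$ occurs $s_k$ times. The subset $\RSYT$ of \emph{row-strict} tableaux consists of the fillings that increase strictly along rows and weakly down columns. Their transposes form the set $\CSYT^{\bar\lambda}_\varsigma$ of \emph{column-strict} tableaux. Young's rule~\cite[Chap.~7]{Ful} says that the $G$-invariants of $V^{\mu}$ have dimension $|\CSYT^\mu_\varsigma|$. Since $V^\lambda\otimes\sign\cong V^{\bar\lambda}$, it gives
\begin{equation}\label{eq:young}
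\dim\idpt(P^\lambda)=|\RSYT| .
\end{equation}

A $G$-antisymmetric polynomial $f$ is divisible by $\Delta_\varsigma$, so we may define
\[
\psi(f):=\ev{f/\Delta_\varsigma}\in\bC[x_1,\ldots,x_d].
\]

\begin{definition}[{\cite[Def.~2.13]{LPR}}]
Given $F\in\Fill$, read its columns from left to right, each from top to bottom, and replace the entries $k$ by the elements of $B_k$ in increasing order. Call the resulting numbering $\tilde F$. The \emph{fused Specht polynomial} of $F$ is $\cF_F:=\psi(\idpt.\cP_{\tilde F})$.
\end{definition}

\begin{theorem}[{\cite[Thm.~2.16]{LPR}}]\label{thm:A}
Suppose that $\lambda$ has two columns. Then $\psi$ maps $\idpt(P^\lambda)$ bijectively onto $\Spn\{\cF_F\mid F\in\Fill\}$, and $\{\cF_T\mid T\in\RSYT\}$ is a basis of this space. The bijection is an isomorphism of $\Hecke$-modules for the action $h.\cF_T=\psi(h.\cP_{\tilde T})$, $h\in\Hecke$.
\end{theorem}

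\subsection{Leading monomials}

Order monomials in $x$ lexicographically, comparing the exponent of $x_d$ first, then that of $x_{d-1}$, and so on. Number the rows of $\lambda$ by $0,1,2,\ldots$ from the top. For $T\in\RSYT$, let $e_k(T)$ be the sum of the row numbers of the boxes containing $k$.

\begin{lemma}\label{lem:leading}
For $T\in\RSYT$, the polynomial $\cF_T$ is nonzero, with leading monomial $\prod_k x_k^{e_k(T)-\binom{s_k}2}$.
\end{lemma}

\begin{proof}
Grade $\bC[y]$ by the total degrees in the $d$ blocks, and order these multidegrees as above. The map $f\mapsto\psi(\idpt.f)$ sends a component of multidegree $(e_k)$ to a multiple of $\prod_kx_k^{e_k-\binom{s_k}2}$. It thus suffices to show that the top component of $\cP_{\tilde T}$ has multidegree $(e_k(T))$ and nonzero image.

Let $a$ lie above $b$ in a column of $\tilde T$. The top component of $y_b-y_a$ is $y_b-y_a$ if $a\sim b$, and $y_b$ otherwise. Let $\rho(a)$ be the row number of $a$ in $\tilde T$. The entries of one block in one column form a run $A$ of consecutive boxes. If $h$ boxes lie above it, this run contributes
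\[
\Delta(y_A)\prod_{a\in A}y_a^h=\det\big(y_a^{\rho(b)}\big)_{a,b\in A}.
\]
So the top component is $\sum_{\sigma\in K}\sign(\sigma)\,\sigma.\prod_ay_a^{\rho(a)}$, where $K\subset G$ is the subgroup preserving each run. It has the claimed multidegree, and $\idpt$ maps it to
\[
|K|\;\idpt.\prod_ay_a^{\rho(a)}=\frac{|K|}{|G|}\prod_{k=1}^d\det\big(y_a^{\rho(b)}\big)_{a,b\in B_k}.
\]
As $T$ is row-strict, $\rho$ is injective on each block. Hence $\psi$ does not annihilate this product, by~\eqref{eq:alternant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first check that $(e_k(T))_k$ determines $T$, as observed in~\cite[Lem.~2.32]{LPR}. Suppose that the entries smaller than $k$ have been located, and that they fill $h_1\ge h_2$ boxes of the two columns. If the first column contains $m$ entries $k$, row-strictness forces $h_2+s_k-m\le h_1$. In this range, raising $m$ by one moves a box from row $h_2+s_k-m-1<h_1$ to row $h_1+m$. Thus $e_k$ is strictly increasing in $m$, and so determines $m$.

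By Lemma~\ref{lem:leading}, the polynomials $\cF_T$ therefore have distinct leading monomials and are linearly independent. They lie in $\psi(\idpt(P^\lambda))$, and by~\eqref{eq:young} their number is $\dim\idpt(P^\lambda)$. Hence $\psi$ is injective on $\idpt(P^\lambda)$, and they form a basis of its image. The image contains every $\cF_F$, and the stated action is the one transported by $\psi$.
\end{proof}

\subsection{Diagrams with more columns}

The following observation is not used later.

\begin{proposition}\label{prop:counter}
Let $d=8$ and $\varsigma=(s,\ldots,s)$. For every sufficiently large $s$, there is a shape $\lambda$ with at most four columns such that $\psi$ is not injective on $\idpt(P^\lambda)$.
\end{proposition}

\begin{proof}
Here $n=8s$. The sum in~\eqref{eq:pieri} has at most $(n+1)^3$ terms, and $S_\mu(1,1,1,1)\le(n+1)^6$ in each of them. So some $\lambda=\bar\mu$ with at most four columns satisfies
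\[
\dim\idpt(P^\lambda)=|\CSYT^\mu_\varsigma|\ge\binom{s+3}3^8(8s+1)^{-9}.
\]
This lower bound is of order $s^{15}$. However, $\psi(\idpt(P^\lambda))$ consists of homogeneous polynomials in eight variables of one fixed degree, which is at most $n^2$. Its dimension is thus at most $(n^2+1)^7=O(s^{14})$.
\end{proof}

We do not know whether Theorem~\ref{thm:A} holds for three columns.

\section{The $c=1$ degenerate conformal blocks}
\label{sec:blocks}

From now on, $\lambda$ has two columns, of lengths $n_1\ge n_2$.

\subsection{Conformal block functions}

Where the blocks are ordered, meaning that $y_a<y_b$ whenever $a<b$ and $a\not\sim b$, set
\[
w:=\Delta_\varsigma^{-1}\prod_{a<b,\;a\not\sim b}(y_b-y_a)^{-1/2}.
\]
For $\cP\in P^\lambda$, the function $w\,\idpt.\cP$ extends smoothly across the zeros of $\Delta_\varsigma$. On the chamber $\mathfrak X_d:=\{x\in\bR^d\mid x_1<\cdots<x_d\}$, define
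\begin{equation}\label{eq:U}
\cU[\cP]:=\ev{w\,\idpt.\cP}=\prod_{i<k}(x_k-x_i)^{-s_is_k/2}\;\psi(\idpt.\cP).
\end{equation}

\begin{definition}
Let $n_1=n_2=N$ and $T\in\CSYT^{(N,N)}_\varsigma$, with transpose $F=T^t$. The \emph{conformal block basis function} of $T$ is $\cU_T:=\cU[\cP_{\tilde F}]$.
\end{definition}

This is~\cite[Def.~3.15]{LPR} with the notation unwound. There, one takes $\Delta^{-1/2}\cP_{\tilde F}$ with $\Delta=\Delta(y_{\{1,\ldots,n\}})$, applies a symmetrizer that acts on the polynomial factor as $\idpt$, divides by $\Delta_\varsigma^{1/2}$, and evaluates. The result is $\cU[\cP_{\tilde F}]$, since $(\Delta\Delta_\varsigma)^{-1/2}=w$ for $y_1<\cdots<y_n$. By~\eqref{eq:U} and Theorem~\ref{thm:A}, the functions $\cU_T$ are linearly independent.

\subsection{BPZ partial differential equations}

For $1\le j\le d$ and $m\ge1$, let
\begin{equation}\label{eq:L}
\cL^{(j)}_{-m}:=\sum_{k\ne j}\Big(-(x_k-x_j)^{1-m}\frac{\partial}{\partial x_k}+\frac{(m-1)s_k^2}{4}\,(x_k-x_j)^{-m}\Big).
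\end{equation}
With $\ell=s_j+1$, the Beno\^it--Saint-Aubin operator at $c=1$ is
\begin{equation}\label{eq:D}
\cD^{(j)}_{\ell}:=\sum_{i=1}^{\ell}\;\sum_{\substack{m_1,\ldots,m_i\ge1\\ m_1+\cdots+m_i=\ell}}
\frac{(-1)^{\ell-i}\,(s_j!)^2}{\prod_{l=1}^{i-1}r_l(\ell-r_l)}\;\cL^{(j)}_{-m_1}\cdots\cL^{(j)}_{-m_i},
\end{equation}
where $r_l:=m_{l+1}+\cdots+m_i$.

\begin{theorem}\label{thm:B}
For every two-column shape $\lambda$ and every $\cP\in P^\lambda$,
\[
\cD^{(j)}_{s_j+1}\,\cU[\cP]=0\quad\text{on }\mathfrak X_d,\qquad j=1,\ldots,d .
\]
In particular, every $\cU_T$ with $T\in\CSYT^{(N,N)}_\varsigma$ solves these equations.
\end{theorem}

The last assertion is~\cite[Thm.~3.24]{LPR}.

\section{Direct argument for the BPZ PDEs --- Proof of Theorem~\ref{thm:B}}
\label{sec:proof}

We fix $j$ and abbreviate $s=s_j$, $\ell=s+1$, and $\cL_{-m}=\cL^{(j)}_{-m}$.

\subsection{Moving a block into one column}

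For $C\subset\{1,\ldots,n\}$ with $|C|=n_2$, let $\cP_C:=\Delta(y_{C^c})\,\Delta(y_C)$. Up to sign, this is the Specht polynomial of any numbering with second column $C$. So these polynomials span $P^\lambda$.

\begin{lemma}\label{lem:column}
The space $\idpt(P^\lambda)$ is spanned by the $\idpt.\cP_C$ with $C\cap B_j=\emptyset$.
\end{lemma}

\begin{proof}
Let $M$ be the $n\times n$ determinant whose $a$-th row is
\[
\big(1,\;y_a,\;\ldots,\;y_a^{n_1-1},\;u_a,\;u_ay_a,\;\ldots,\;u_ay_a^{n_2-1}\big).
\]
Laplace expansion gives $M=\sum_CD_C\prod_{a\in C}u_a$ with $D_C=\pm\cP_C$. Since $M$ is antisymmetric in the pairs $(y_a,u_a)$, we have $\sigma.D_C=\sign(\sigma)D_{\sigma(C)}$. Hence $\idpt.D_C$ is the average of $D_{C'}$ over the sets $C'$ of the same type $m=(|C\cap B_k|)_k$ as $C$. Now put $u_a=\xi_k$ for $a\in B_k$, and write
\[
M=\sum_mM_m\prod_k\xi_k^{m_k}.
\]
Then $M_m$ is a nonzero scalar times $\idpt.\cP_C$, for any $C$ of type $m$.

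Subtract $\xi_j$ times the first $n_2$ columns from the last $n_2$ columns, which is possible as $n_2\le n_1$. This preserves $M$ and replaces each $\xi_k$ by $\xi_k-\xi_j$. Thus
\[
M=\sum_{m:\,m_j=0}M_m\prod_{k\ne j}(\xi_k-\xi_j)^{m_k}.
\]
Comparing coefficients expresses every $M_m$ through those with $m_j=0$.
\end{proof}

\subsection{The BPZ equation as a solvability condition}

Let $t$ be a formal variable and $\theta:=t\,\partial_t$. The next lemma is the recursion of~\cite{BDIZ}.

\begin{lemma}\label{lem:recursion}
Let $E=\sum_{r\ge0}E_rt^r$ be a formal series of smooth functions on $\mathfrak X_d$ with
\begin{equation}\label{eq:recursion}
\theta(\theta-\ell)E=\sum_{m\ge1}t^m\cL_{-m}E .
\end{equation}
Then $\cD^{(j)}_\ell E_0=0$.
\end{lemma}

\begin{proof}
The coefficients of $t^r$ for $0<r<\ell$, and of $t^\ell$, give respectively
\[
E_r=\frac{-1}{r(\ell-r)}\sum_{m=1}^r\cL_{-m}E_{r-m}
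\qquad\text{and}\qquad
0=\sum_{m=1}^\ell\cL_{-m}E_{\ell-m}.
\]
Substitute the first relation into the second until only $E_0$ remains. The term $\cL_{-m_1}\cdots\cL_{-m_i}E_0$ acquires the coefficient $(-1)^{i-1}/\prod_{l=1}^{i-1}r_l(\ell-r_l)$. Multiplying by $(-1)^{s}(s!)^2$ gives the coefficient in~\eqref{eq:D}.
\end{proof}

\subsection{The key identity}

Fix $C$ with $C\cap B_j=\emptyset$. Put $\eps_a=-1$ for $a\in C$ and $\eps_a=+1$ otherwise. Put $\delta_{ab}=1$ if $a\sim b$ and $\delta_{ab}=0$ otherwise. Since $\cP_C=\prod_{a<b}(y_b-y_a)^{(1+\eps_a\eps_b)/2}$, we have
\begin{equation}\label{eq:wP}
w\,\cP_C=\prod_{a<b}(y_b-y_a)^{(\eps_a\eps_b-\delta_{ab})/2}.
\end{equation}
Within a block the exponents are $0$ or $-1$, and within $B_j$ they all vanish. We may therefore set $y_a=x_j$ for all $a\in B_j$ straight away.

Let $I:=\{1,\ldots,n\}\setminus B_j$, and let $z_a:=y_a-x_j$ for $a\in I$. Let $\Omega$ be the open set of real points $(x_j,(y_a)_{a\in I})$ at which the blocks are ordered. Let $\Omega^\circ\subset\Omega$ be the dense subset where the $y_a$, $a\in I$, are distinct. On $\Omega^\circ$, the function~\eqref{eq:wP} becomes
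\[
H:=\prod_{a\in I}|z_a|^{s\eps_a/2}\prod_{a<b\text{ in }I}(y_b-y_a)^{(\eps_a\eps_b-\delta_{ab})/2}.
\]
We introduce the power series in $t$
\[
R:=\prod_{a\in I}\Big(1-\frac t{z_a}\Big)^{-\eps_a/2},
\qquad
v_a:=\frac t{z_a-t},
\qquad
V_k:=\sum_{a\in B_k}v_a,
\]
and the operator
\[
\cA:=-\sum_{a\in I}z_av_a\frac{\partial}{\partial y_a}+\frac14\sum_{k\ne j}V_k^2 .
\]
In Coulomb gas language, the factor $R$ accounts for an auxiliary charge $-1$ at $x_j+t$.

\begin{lemma}\label{lem:product}
On $\Omega^\circ$, we have $\theta(\theta-\ell)(HR)=\cA(HR)$.
\end{lemma}

\begin{proof}
Write $J_1:=\sum_{a\in I}\eps_av_a$ and $J_2:=\sum_{a\in I}\eps_av_a^2$. From $\theta R=\frac12J_1R$ and $\theta v_a=v_a+v_a^2$, we get
\begin{equation}\label{eq:left}
\frac{\theta(\theta-\ell)(HR)}{HR}=\frac{J_1^2}4+\frac{J_1+J_2}2-\frac{\ell J_1}2=\frac{J_1^2}4+\frac{J_2-sJ_1}2 .
\end{equation}
For the other side, we use
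\[
\frac{\partial_{y_a}(HR)}{HR}=\frac{\eps_a(s-v_a)}{2z_a}+\sum_{b\in I\setminus\{a\}}\frac{\eps_a\eps_b-\delta_{ab}}{2(z_a-z_b)}
\qquad\text{and}\qquad
\frac{z_av_a-z_bv_b}{z_a-z_b}=-v_av_b .
\]
Pairing the terms $(a,b)$ and $(b,a)$ gives
\[
\frac{\cA(HR)}{HR}=\frac{J_2-sJ_1}2+\frac12\sum_{a<b\text{ in }I}(\eps_a\eps_b-\delta_{ab})\,v_av_b+\frac14\sum_{k\ne j}V_k^2 .
\]
Because $\eps_a^2-\delta_{aa}=0$, the middle term equals $\frac14\big(J_1^2-\sum_{k\ne j}V_k^2\big)$. So the total equals~\eqref{eq:left}.
\end{proof}

\subsection{Collapsing the blocks}
\label{subsec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:column} and linearity, we may take $\cP=\cP_C$ with $C\cap B_j=\emptyset$. Let $\Sym$ denote the average over the group $G':=\prod_{k\ne j}\SymGrp_{B_k}$. We show that $E:=\ev{\Sym(HR)}$ is well defined, has constant term $\cU[\cP_C]$, and solves~\eqref{eq:recursion}. Lemma~\ref{lem:recursion} then finishes the proof.

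\emph{Smoothness.} The coefficient of $t^r$ in $R$ is a polynomial of degree at most $r$ in the $1/z_a$, and each $z_a$ has constant sign on $\Omega$. So the coefficient of $t^r$ in $HR$ has the form $WQ/\Delta'$, where $Q$ is a polynomial, $\Delta':=\prod_{k\ne j}\Delta(y_{B_k})$, and
\[
W:=\prod_{a\in I}|z_a|^{-r-s/2}\prod_{a<b\text{ in }I,\;a\not\sim b}(y_b-y_a)^{-1/2}.
\]
The function $W$ is smooth on $\Omega$ and $G'$-invariant. Hence $\Sym(WQ/\Delta')$ is $W/\Delta'$ times the $G'$-antisymmetrization of $Q$, which is divisible by $\Delta'$. Every coefficient of $\Sym(HR)$ thus extends smoothly to $\Omega$, and $E$ is a series of smooth functions on $\mathfrak X_d$.

\emph{The constant term.} Since $w$ is $G$-antisymmetric, $w\,\idpt.\cP_C$ is the $G$-average of~\eqref{eq:wP}. That product is already symmetric in the variables of $B_j$, so it is enough to average over $G'$. Setting $y_a=x_j$ for $a\in B_j$ gives $\Sym H$. Therefore $E_0=\ev{\Sym H}=\cU[\cP_C]$.

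\emph{The equation.} The operator $\cA$ commutes with $G'$. So Lemma~\ref{lem:product} also holds with $\Sym(HR)$ in place of $HR$, first on $\Omega^\circ$ and then on $\Omega$ by continuity. For $f$ smooth on $\Omega$ and $k\ne j$, the chain rule gives $\partial_{x_k}\ev{f}=\sum_{a\in B_k}\ev{\partial_{y_a}f}$. Writing $\zeta_k:=x_k-x_j$, we also have $\ev{V_k}=s_kt/(\zeta_k-t)$. Consequently,
\[
\ev{\cA f}=\sum_{k\ne j}\Big(-\frac{t\,\zeta_k}{\zeta_k-t}\,\frac{\partial}{\partial x_k}+\frac{s_k^2}4\,\frac{t^2}{(\zeta_k-t)^2}\Big)\ev{f}
=\sum_{m\ge1}t^m\cL_{-m}\ev{f},
\]
by expanding in $t$ and comparing with~\eqref{eq:L}. Taking $f=\Sym(HR)$ yields~\eqref{eq:recursion}.
\end{proof}

\begin{example}
Let $\varsigma=(1,2,1)$, $\lambda=(2,2)$, and $j=2$. The only tableau $T$ has rows $(1,2)$ and $(2,3)$, so the block $B_2=\{2,3\}$ meets both columns. Lemma~\ref{lem:column} here amounts to
\[
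\idpt.\big((y_2-y_1)(y_4-y_3)\big)=-\tfrac12(y_3-y_2)(y_4-y_1)=-\tfrac12\cP_{\{1,4\}} .
\]
The third order equation for $\cU_T$ then comes from the series
\[
E=\frac{\sqrt{x_3-x_1}}{(x_2-x_1)(x_3-x_2)}\,\sqrt{\Big(1-\frac t{x_1-x_2}\Big)\Big(1-\frac t{x_3-x_2}\Big)},
\]
whose constant term is $-2\,\cU_T$.
\end{example}

\appendix

\section{Evaluations of Schur polynomials}

For nonnegative integers $\alpha_1,\ldots,\alpha_p$, we have
\begin{equation}\label{eq:alternant}
\frac{\det\big(y_a^{\alpha_b}\big)_{a,b=1}^p}{\prod_{a<b}(y_b-y_a)}\bigg|_{y_1=\cdots=y_p=x}
=x^{\alpha_1+\cdots+\alpha_p-\binom p2}\prod_{a<b}\frac{\alpha_b-\alpha_a}{b-a}.
\end{equation}
Indeed, the quotient is a polynomial. At $y_a=x\,q^{a-1}$ its numerator is a power of $x$ times the Vandermonde determinant of the $q^{\alpha_b}$, and~\eqref{eq:alternant} follows as $q\to1$.

In particular, the Schur polynomial $S_\mu$ of a partition $\mu$ of $n$ with at most four rows satisfies
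\[
S_\mu(1,1,1,1)=\prod_{1\le a<b\le4}\Big(1+\frac{\mu_a-\mu_b}{b-a}\Big)\le(n+1)^6 .
\]
Pieri's rule~\cite[Sect.~2.2]{Ful} gives $\prod_kS_{(s_k)}=\sum_\mu|\CSYT^\mu_\varsigma|\,S_\mu$. Evaluating at $(1,1,1,1)$, we obtain
\begin{equation}\label{eq:pieri}
\prod_{k=1}^d\binom{s_k+3}3=\sum_\mu|\CSYT^\mu_\varsigma|\;S_\mu(1,1,1,1),
\end{equation}
where $\mu$ runs over the partitions of $n$ with at most four rows.

\end{document}
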